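# Secret Key Generation for Arbitrary Multiterminal Sources: One-Shot Limits and Second-Order Asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how long a secret key a group of users can generate by public discussion from one observation of an arbitrary finite source. Up to an additive term that is doubly logarithmic in the alphabet size, the answer is a quantile of a pointwise version of the multivariate mutual information. The least discussion needed for omniscience has a similar characterization. This extends the Csiszár–Narayan theorem for users without helpers to sources that need not be stationary or ergodic. For memoryless sources, it gives the second-order term for any number of users. That term is a quantile of a minimum of correlated Gaussian variables, and it can be attained without knowing the source. With helpers, we prove a strong converse, determine the second-order term for almost every source when two users seek the key, and show that the one-shot formula can fail by a constant factor.

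## I. Introduction

In the multiterminal source model, several users observe correlated data and discuss in public to agree on a key that is independent of the discussion. The two-user problem was solved in [1], [2]. For any number of users and a memoryless source, Csiszár and Narayan [3] showed that the secrecy capacity is the joint entropy minus the least rate of communication for omniscience. When every user seeks the key, this equals the multivariate mutual information (MMI) [4], [5]. The result is asymptotic. It does not determine the length of the key that a given block of data can yield, and its proof needs the information densities of the source to concentrate.

Optimal schemes at finite block lengths are known for sources with combinatorial structure. Examples are the pairwise independent network model [6] and certain hypergraphical sources [7], [8]. In particular, Zhou and Chan [7] attained the whole rate region of minimally connected hypergraphical sources at block length one. For sources without structure, a sharp theory has been limited to two users. Hayashi, Tyagi and Watanabe [9] found the general capacity and the second-order term in that case; see also [10] for data exchange and [11] for variable-length keys. For three or more users, [12] gave a one-shot converse for each partition of the users, and [13] gave a strong converse under a vanishing secrecy requirement. The recursive data exchange protocol of [14] comes within $O(\sqrt{n\log n})$ bits of $n$ times the capacity, without knowledge of the source. The version for Kolmogorov complexity in [15] assumes that the users know the complexity profile of their data. To our knowledge, neither the capacity of general sources nor the second-order term has been determined for more than two users.

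In this paper, we determine both by characterizing the one-shot problem for *every* finite source. The users can adapt their discussion to the realization they hold, although none of them knows its joint information densities. We show that they then do essentially as well as if these densities had been announced in advance. The converse assigns a vector of discussion rates to each realization, and it also applies with helpers. The protocol builds on recursive data exchange [14] and is related to successive omniscience [16]: the users raise their discussion together and merge into clusters as local omniscience becomes possible. We give a new merging rule and analysis that use neither types nor submodularity, and that reduce the loss to a logarithmic term. We also show that, once helpers are present, such adaptation can be impossible.

Section II formulates the problem and Section III introduces the pointwise quantities. The results are stated in Section IV and proved in Section V. Section VI lists what remains open.

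## II. Problem Formulation

Let $V=\{1,\dots,m\}$ be a set of $m\ge2$ users. User $i$ observes $Z_i$, and $Z_V$ has an arbitrary distribution $P$ on a finite product set $\mathcal Z_V$ with $|\mathcal Z_V|\ge2$. A set $A\subseteq V$ of at least two users is *active*, and the remaining users are *helpers*. We take $A=V$ unless stated otherwise. Logarithms are to base 2.

Each user has an independent, finite-valued private randomization variable $U_i$. The users take turns to send finitely many public messages. The $t$-th message $F_t$, sent by user $i_t$, is a function of $(Z_{i_t},U_{i_t},F^{t-1})$. Let $F$ be the transcript and $\mathcal F$ the set of transcripts that can occur. After the discussion, each active user $i$ computes an output $K_i$ from $(Z_i,U_i,F)$.

**Definition 2.1.** Outputs with values in $\{1,\dots,M\}$ form an *$\epsilon$-secret key* if $(K_A,F)$ is within total variation distance $\epsilon$ of $((K,\dots,K),F)$, where $K$ is uniform and independent of $F$. Let $S_\epsilon$ be the largest possible $\log M$.

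**Definition 2.2.** A protocol attains *$\epsilon$-omniscience* if $K_i=Z_V$ for all $i\in A$ with probability at least $1-\epsilon$. Let $R_\epsilon$ be the least possible $\log|\mathcal F|$.

In the *memoryless case*, $P=P_1^n$ for a fixed distribution $P_1$. We then write $S_\epsilon(n)$ and $R_\epsilon(n)$, and $H_C$ for the entropy of the components in $C$ under $P_1$.

## III. Preliminaries

For $C\subseteq V$ and $z$ in the support of $P$, let $h_C(z)=-\log P_{Z_C}(z_C)$. We often omit the argument. Let $\Pi'$ be the set of partitions of $V$ into at least two non-empty parts.

**Definition 3.1.** The *pointwise MMI* is
$$
\imath(z)=\min_{\mathcal P\in\Pi'}\imath_{\mathcal P}(z),\qquad
\imath_{\mathcal P}(z)=\frac{\sum_{C\in\mathcal P}h_C(z)-h_V(z)}{|\mathcal P|-1}.
\tag{3.1}
$$

The MMI of [5] is $\min_{\mathcal P}\mathbb E\,\imath_{\mathcal P}$. Since $0\le h_C\le h_V$, we have $|\imath|\le h_V$.

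For a general active set, define
$$
\imath_A(z)=h_V-\min\bigl\{r(V):\ r(B)\ge h_V-h_{V\setminus B}\ \text{ for all } B\ne\emptyset \text{ with } A\not\subseteq B\bigr\},
\tag{3.2}
$$
where $r\in\mathbb R^V$ and $r(B)=\sum_{i\in B}r_i$. In the memoryless case, replacing $h_C$ by $H_C$ in (3.2) gives the secrecy capacity $C_A$ [3]. We use two elementary properties of (3.2).

- Summing the constraints for $B=V\setminus C$, $C\in\mathcal P$, gives
$$
\imath_A\le\imath_{\mathcal P}\quad\text{if every part of }\mathcal P\text{ meets }A.
\tag{3.3}
$$
In particular, $\imath_V\le\imath$.
- If each $h_C$ changes by at most $\delta$, then $\imath_A$ changes by at most $(2m+1)\delta$. Indeed, adding $2\delta$ to each $r_i$ restores feasibility.

For a real random variable $X$ and $0<\epsilon<1$, let
$$q_\epsilon(X)=\max\{x:\Pr[X<x]\le\epsilon\}.$$

**Lemma 3.1.** Let $(X_{j,t})_{j\in J}$, $t=1,\dots,n$, be i.i.d. bounded random vectors with means $\mu_j$, and let $\mu=\min_j\mu_j$. Let $(G_j)$ be centered Gaussian with the same covariance. If $0<\epsilon<1$ and $\epsilon_n=\epsilon+O(n^{-1/2})$, then
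$$
q_{\epsilon_n}\Bigl(\min_j\sum_{t}X_{j,t}\Bigr)=n\mu+\sqrt n\,q_\epsilon\Bigl(\min_{j:\,\mu_j=\mu}G_j\Bigr)+O(1).
$$

*Proof.* See Appendix A. ∎

## IV. Main Results

For $0<\eta<\min\{\epsilon,1-\epsilon\}$, put
$$
\Delta=c_0\,m\Bigl(m+\log\tfrac1\eta+\log\log|\mathcal Z_V|\Bigr),
$$
where $c_0$ is a sufficiently large absolute constant.

**Theorem 4.1.** For every finite source,
$$
q_{\epsilon-\eta}(\imath)-\Delta\ \le\ S_\epsilon\ \le\ q_{\epsilon+\eta}(\imath)+\Delta,
\tag{4.1}
$$
$$
-q_{\epsilon+\eta}(\imath-h_V)-\Delta\ \le\ R_\epsilon\ \le\ -q_{\epsilon-\eta}(\imath-h_V)+\Delta.
\tag{4.2}
$$
The achievability bounds need no randomization.

Thus a realization $z$ is worth about $\imath(z)$ bits of key, and exchanging it costs about $h_V(z)-\imath(z)$ bits of discussion. The minimum over partitions is taken *before* the quantile, because the partition that limits the key can depend on the realization.

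For a sequence of sources indexed by $n$, define the secrecy capacity as $\lim_{\epsilon\to0}\liminf_n S_\epsilon/n$. Write $\operatorname{p\text{-}liminf}X_n=\sup\{x:\Pr[X_n<x]\to0\}$.

**Corollary 4.1.** For any sequence of sources with $\log\log|\mathcal Z_V|=o(n)$, the secrecy capacity is
$$\min_{\mathcal P\in\Pi'}\ \operatorname{p\text{-}liminf}\ \imath_{\mathcal P}/n.$$

Now consider the memoryless case. Let $I$ be the MMI of $P_1$, and let $\Pi^*$ be the set of partitions that attain it. Let $(G_0,(G_{\mathcal P}))$ be centered Gaussian, with the covariance of $(h_V,(\imath_{\mathcal P}))$ for one sample of $P_1$.

**Theorem 4.2.** For every memoryless source and every $0<\epsilon<1$,
$$
S_\epsilon(n)=nI+\sqrt n\;q_\epsilon\Bigl(\min_{\mathcal P\in\Pi^*}G_{\mathcal P}\Bigr)+O(\log n),
\tag{4.3}
$$
$$
R_\epsilon(n)=n(H_V-I)-\sqrt n\;q_\epsilon\Bigl(\min_{\mathcal P\in\Pi^*}G_{\mathcal P}-G_0\Bigr)+O(\log n).
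\tag{4.4}
$$
Moreover, (4.3) is attained by a protocol with public randomness that depends only on the alphabets, $n$ and $M$, and not on $P_1$.

Let $\Phi$ denote the standard normal distribution function. If the optimal partition $\mathcal P$ is unique, the second term in (4.3) is $\sqrt{nv}\,\Phi^{-1}(\epsilon)$, where $v$ is the variance of $\imath_{\mathcal P}$. For $m=2$ this recovers the result of [9] without wiretapper's side information. When several partitions are optimal, the term need not be a Gaussian quantile.

**Example 4.1.** Take a minimally connected hypergraph with $k$ edges. Put independent variables $X_e$ on the edges, and let each user observe its incident edges. Then $h_C$ is the sum of $-\log P(X_e)$ over the edges that meet $C$. By [7, Proposition 4.1], whose proof applies to real weights,
$$\imath=\min_e\bigl(-\log P(X_e)\bigr).$$
Suppose each $X_e$ consists of $n$ i.i.d. copies of a variable with entropy $H$ and varentropy $v$. Then
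$$
S_\epsilon(n)=nH+\sqrt{nv}\;\Phi^{-1}\bigl(1-(1-\epsilon)^{1/k}\bigr)+O(\log n).
$$
The capacity does not depend on the number of edges, but the second-order term does.

We next allow helpers. In the memoryless case, call $(P_1,A)$ *regular* if the program (3.2), with entropies in place of densities, has an optimal solution with positive entries whose tight constraints are exactly those for $B=V\setminus C$, $C\in\mathcal P$, for some partition $\mathcal P$. Regularity implies that $C_A=\mathbb E\,\imath_{\mathcal P}$; see [17] on when such a partition bound is tight.

**Theorem 4.3.** Let $A$ be arbitrary.

1. For every finite source, $S_\epsilon\le q_{\epsilon+\eta}(\imath_A)+\Delta$. In particular, in the memoryless case, $S_\epsilon(n)\le nC_A+O(\sqrt n)$ for every $0<\epsilon<1$.
2. If $(P_1,A)$ is regular with partition $\mathcal P$, and $v$ is the variance of $\imath_{\mathcal P}$, then
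$$S_\epsilon(n)=nC_A+\sqrt{nv}\,\Phi^{-1}(\epsilon)+O(\log n).$$
3. If $|A|=2$ and each user's alphabet has at least two letters, then Lebesgue-almost every $P_1$ is regular. Its partition is the cut of least mutual information that separates the two active users.

The one-shot bound in part 1 is not tight in general.

**Theorem 4.4.** There are a constant $c>0$ and sources with two active users, three helpers and alphabets of size $N\to\infty$ that have the following properties.

1. For every $\epsilon$, $q_\epsilon(\imath_A)\ge\log N-O(1)$, where the constant depends only on $\epsilon$.
2. Every $c$-secret key generated with at most $N^c$ messages, of any lengths, has $\log M\le(1-c)\log N$.

For comparison, the protocols of Theorem 4.1 use only $O(\log N)$ messages when $m$ and $\eta$ are fixed.

## V. Proofs

### A. Proof of Theorem 4.1: Converse

The following lemma holds for any active set.

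**Lemma 5.1.** Fix a protocol and a function $K$ of $(Z_V,U_V)$. Let $\kappa=-\log P(K\mid F)$, and let $\mathcal E$ be the event that $K_i=K$ for all $i\in A$. Then, for $\gamma>0$,
$$
\Pr[\mathcal E\text{ and }\imath_A<\kappa-m\gamma]\le(2^m-2)2^{-\gamma}.
$$

*Proof.* Replacing $Z_i$ by $(Z_i,U_i)$ leaves $\imath_A$ unchanged, because the term $-\log P(U_i)$ can be absorbed into $r_i$. We may therefore assume that the protocol is deterministic. Define
$$
\rho_i=-\sum_{t:\,i_t=i}\log P(F_t\mid F^{t-1})-\log P(Z_i\mid Z_1,\dots,Z_{i-1},F,K).
$$
By the chain rule, $\rho(V)=h_V-\kappa$.

Fix a non-empty $B$ such that $C=V\setminus B$ contains an active user $a$, and fix $z_C$. Generate a value of $z_B$ as follows.

1. Simulate the discussion. Compute the messages of $C$ from $z_C$, and sample each message of $B$ from $P(\cdot\mid f^{t-1})$.
2. Compute the output $k$ of user $a$.
3. For $i\in B$ in increasing order, sample $z_i$ from $P(\cdot\mid z_1,\dots,z_{i-1},f,k)$.

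Stop without output if a conditional distribution is undefined. If $z=(z_B,z_C)\in\mathcal E$, this procedure produces the transcript $F(z)$ together with $z_B$ with probability $2^{-\rho(B)}$. Hence
$$\sum_{z_B:\,z\in\mathcal E}2^{-\rho(B)}\le1.$$
Since $P(z_B\mid z_C)=2^{-(h_V-h_C)}$, it follows that
$$
\Pr[\mathcal E\text{ and }\rho(B)<h_V-h_C-\gamma]\le2^{-\gamma}.
$$
On $\mathcal E$, outside these at most $2^m-2$ events, the vector $(\rho_i+\gamma)_i$ is feasible for (3.2). Then $\imath_A\ge h_V-\rho(V)-m\gamma=\kappa-m\gamma$. ∎

Take $\gamma=m+\log(1/\eta)$. For an $\epsilon$-secret key, let $K$ be the output of one active user. For each $f$, fewer than $M2^{-\gamma}$ values $k$ satisfy $P(k\mid f)>2^\gamma/M$. So the event that the outputs disagree or $\kappa<\log M-\gamma$ has probability at most $2^{-\gamma}$ under the ideal distribution of Definition 2.1. Its actual probability is at most $\epsilon+2^{-\gamma}$. Lemma 5.1 now gives
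$$
\Pr[\imath_A<\log M-(m+1)\gamma]\le\epsilon+\eta.
\tag{5.1}
$$

For $\epsilon$-omniscience, take $K=Z_V$. Then $\kappa\ge h_V+\log P(F)$, and $-\log P(F)\le\log|\mathcal F|+\gamma$ except with probability $2^{-\gamma}$. Therefore
$$
\Pr[\imath_A-h_V<-\log|\mathcal F|-(m+1)\gamma]\le\epsilon+\eta.
$$
As $\imath_V\le\imath$, the converse bounds in (4.1) and (4.2) follow.

### B. Proof of Theorem 4.1: Achievability

We build the protocol from a reference distribution $Q$, which will later allow $P$ to be unknown. In this subsection, $h_C$ and $\imath$ are computed from $Q$, and $g_C=\lceil h_C\rceil$.

Fix positive integers $L$ and $\gamma$. For each non-empty $D\subseteq V$ and each $x\in\mathcal Z_D$, let $\phi_D(x)$ be a sufficiently long string of fair bits. All these bits are independent and public.

The protocol maintains an integer *level* $\ell$ and a partition of $V$ into *clusters*. The members of a cluster $D$ know $z_D$, and its *label* $g_D$ is public. The least member of $D$ publishes successive bits of $\phi_D(z_D)$. Let $b(D)$ count all hash bits published so far by $D$ and by the former clusters contained in it.

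For a union $C$ of current clusters and $x\in\mathcal Z_C$, define the *surplus*
$$
s(C,x)=\sum_{D\subseteq C}(g_D-\ell)-\bigl(g_C(x)-\ell\bigr),
\tag{5.2}
$$
where the sum is over current clusters. Write $s(C)=s(C,z_C)$, which is zero for a single cluster. A union of at least two clusters is *ripe* if $s(C)\ge0$.

A value $x\in\mathcal Z_C$ is a *candidate* for $C$ at user $i\in C$ if:

- $x_i=z_i$, $g_C(x)\le L$ and $s(C,x)\ge0$;
- $x$ reproduces the labels and the published hash bits of all current and former clusters contained in $C$.

**Protocol.** The initial clusters are the single users, who announce their labels. A user whose label exceeds $L$ announces an abort instead. For $\ell=L,L-1,\dots,-L-1$, do the following.

1. Each cluster $D$ publishes further bits, if needed, until $b(D)\ge g_D-\ell+\gamma$.
2. Test the unions $C$ of at least two clusters, in increasing order of the number of clusters. If the least user in $C$ has a candidate $x$, it announces $C$ and $g_C(x)$. Then $C$ replaces the clusters it contains, each member adopts its own candidate as $z_C$, and this step starts again.

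Stop when $V$ is a cluster. A user with no candidate, or with several, chooses by a fixed rule.

Put $\tau=m\gamma+m^2+3$ and $\sigma=m^2+3m\log(2L+3)$. Let $b(f)$ be the number of hash bits in a transcript $f$.

**Lemma 5.2.** Suppose $h_V(z)\le L$. Except with probability $(2L+m+2)\,3^m2^{1-\gamma}$ over $\phi$, every user recovers $z$ and
$$
b(F)\le h_V(z)-\imath(z)+\tau.
\tag{5.3}
$$
Moreover, for every $\phi$,
$$
\sum_f2^{-b(f)}\le2^\sigma.
\tag{5.4}
$$

*Proof.* Consider the *ideal run*, in which step 2 merges the first ripe union and the members adopt the true value. Its levels, clusters and bit counts depend on $z$ but not on $\phi$. Whenever step 2 is in progress, $b(D)\ge g_D-\ell+\gamma$ for every cluster. This holds after step 1, and a merge preserves it because $s(C)\ge0$.

*The final level.* Suppose $k\ge2$ clusters remain after level $\ell$. Then $V$ is not ripe, so
$$
(k-1)\ell>\sum_Dg_D-g_V>(k-1)\,\imath(z)-1.
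$$
Thus $\ell>\imath(z)-1\ge-L-1$. No union is ripe at the fictitious level $L+1$, so the same inequality applies there. Hence the ideal run ends, at a level $\ell^*>\imath(z)-2$.

*The number of bits.* When a level is finished, every union of at least two clusters has negative surplus. Lowering the level raises a surplus by at most $m-1$. Merging $C$ lowers the surplus of each larger union by $s(C)\ge0$ and leaves the disjoint unions unchanged. So every merge has $s(C)\le m$.

If $C$ is merged and $D\subset C$ is one of its clusters, then $s(C\setminus D)\le0\le s(C)$. This gives $g_D-\ell\ge g_C-g_{C\setminus D}\ge0$.

We claim that every cluster with $g_D\ge\ell$ satisfies
$$
b(D)\le g_D-\ell+|D|\gamma+(|D|-1)m.
$$
This holds for single users and is preserved by step 1. The two observations above show that it is preserved by merges. Taking $D=V$ and $\ell=\ell^*$ proves (5.3) for the ideal run.

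*False candidates.* The true value $z_C$ is a candidate exactly when $C$ is ripe. The actual run therefore follows the ideal run unless some test admits a candidate $x\ne z_C$ at some user. Consider the first such test.

For each current cluster $D\subseteq C$, either $x_D=z_D$ or $x_D$ differs from $z_D$ at *every* user of $D$. Otherwise $x_D$, which reproduces the label of $D$ and all earlier announcements within $D$, would have been a false candidate when $D$ was formed. So the set $C'$ of users at which $x$ agrees with $z$ is a non-empty proper union of clusters of $C$.

The set $C'$ is a cluster or has already been found unripe in this pass, so $s(C')\le0$. Put
$$u=\sum_{D\subseteq C\setminus C'}(g_D-\ell).$$
From $s(C,x)\ge0\ge s(C')$ we obtain
$$
h_C(x)\le g_{C'}(z)+u<h_{C'}(z)+1+u.
$$
The $Q$-probabilities of all $x$ that extend $z_{C'}$ sum to $2^{-h_{C'}(z)}$. Hence at most $2^{u+1}$ values satisfy this bound.

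Fix such a value that differs from $z$ at every user of $C\setminus C'$. Every current or former cluster inside $C\setminus C'$ hashes different arguments under $x$ and under $z$. So $x$ reproduces their bits with probability at most $2^{-u-\gamma}$. Each pair $(C,C')$ thus contributes at most $2^{1-\gamma}$. There are at most $3^m$ pairs in a pass of step 2, and at most $2L+m+2$ passes.

*Counting transcripts.* Call the list of labels and merges, with their levels, the *record*. There are $m$ initial announcements, each with $L+2$ possible values. There are fewer than $m$ merges, each specified by a level, a set and a label. So there are at most $2^\sigma$ records. A record determines the number of hash bits, and together with those bits it determines the transcript. This proves (5.4). ∎

To extract a key, the users apply a public, uniformly random function $\psi:\mathcal Z_V\to\{1,\dots,M\}$ to their estimates of $z$. The next bound is a form of the leftover hash lemma [18].

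**Lemma 5.3.** Suppose $P\le\beta Q$. For every $\lambda$, the distance in Definition 2.1, averaged over $(\phi,\psi)$, is at most
$$
\Pr[h_V>L]+\Pr[\imath<\lambda]+(2L+m+2)3^m2^{1-\gamma}+\sqrt{\beta M2^{\tau+\sigma-\lambda}}.
\tag{5.5}
$$

*Proof.* Fix $\phi$. Let $G$ be the set of $z$ with $h_V(z)\le L$ and $\imath(z)\ge\lambda$ for which the run is correct and (5.3) holds. The average of $P(G^c)$ is bounded by the first three terms, and the complement of $G$ adds at most $P(G^c)$ to the distance.

Let $G_f\subseteq G$ be the part with transcript $f$. By (5.3), each $z\in G_f$ has $P(z)\le\beta2^{\tau-\lambda-b(f)}$. A variance computation gives
$$
\mathbb E_\psi\sum_k\Bigl|P(G_f\cap\psi^{-1}(k))-\frac{P(G_f)}M\Bigr|
\le\sqrt{M\sum_{z\in G_f}P(z)^2}
\le\sqrt{\beta M2^{\tau-\lambda}}\,\sqrt{P(G_f)2^{-b(f)}}.
$$
Sum over $f$ and apply the Cauchy–Schwarz inequality with (5.4). ∎

Now take $Q=P$, $\beta=1$ and $L=\lceil\log(3|\mathcal Z_V|/\eta)\rceil$, so that $\Pr[h_V>L]\le\eta/3$. Choose the least $\gamma$ that makes the third term of (5.5) at most $\eta/3$. Take $\lambda=q_{\epsilon-\eta}(\imath)$ and
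$$M=\bigl\lfloor2^{\lambda-\tau-\sigma}(\eta/3)^2\bigr\rfloor.$$
If this is zero, the lower bound in (4.1) is trivial. Otherwise (5.5) is at most $\epsilon$, and some fixed pair $(\phi,\psi)$ does as well as the average. Since $\tau+\sigma=O(m(m+\log L+\log(1/\eta)))$, this proves (4.1).

For (4.2), abort before the number of hash bits would exceed $b_0=-q_{\epsilon-\eta}(\imath-h_V)+\tau$. By Lemma 5.2, some fixed $\phi$ gives error probability at most $\epsilon$. The same count of records gives $|\mathcal F|\le2^{\sigma+b_0}$. ∎

### C. Proof of Corollary 4.1

For fixed $\epsilon<1/2$ and $\eta=\epsilon/2$, we have $\Delta=o(n)$. By (4.1), the capacity is $\operatorname{p\text{-}liminf}\imath/n$. This operation commutes with a finite minimum. ∎

### D. Proof of Theorem 4.2

Each of $\imath_{\mathcal P}$ and $\imath_{\mathcal P}-h_V$ is a sum of $n$ i.i.d. bounded variables. Apply Theorem 4.1 with $\eta=n^{-1/2}$, for which $\Delta=O(\log n)$. Lemma 3.1 then gives (4.3) and (4.4).

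For the last assertion, let $d$ be the size of the joint single-letter alphabet. Let $Q$ be the average of $T^n$ over all types $T$ of length $n$. Then $P_1^n\le\beta Q$ for every $P_1$, with $\beta=(n+1)^d$. Also $h_V^Q\le L:=\lceil n\log d+\log\beta\rceil$ everywhere.

We have $h_V^Q\le h_V^P+\log\beta$, and $\Pr[h_C^Q<h_C^P-\log n]\le1/n$ for each $C$. Hence, except with probability $2^m/n$,
$$
\imath^Q\ge\imath^P-2\log n-\log\beta.
$$
Use Lemma 5.3 with $\gamma=\lceil3\log n\rceil$ and $\lambda=\log M+\tau+\sigma+\log\beta+2\log n$. The distance is at most
$$\Pr[\imath^P<\log M+O(\log n)]+O(1/n).$$
The protocol does not depend on $P_1$, and Lemma 3.1 completes the proof. ∎

### E. Proof of Theorem 4.3

The first claim of part 1 is (5.1). In the memoryless case, Chebyshev's inequality puts all $h_C$ within $O(\sqrt n)$ of $nH_C$ with probability as close to one as desired. The Lipschitz property of $\imath_A$ gives the second claim.

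The converse in part 2 follows from part 1, (3.3) and Lemma 3.1. For achievability, let $r$ be the regular solution and let $k=|\mathcal P|$. There is a $\theta>0$ such that
$$
r(D)=H_D-C_A\quad(D\in\mathcal P),\qquad r(C)\le H_C-C_A-\theta
\tag{5.6}
$$
for every other proper set $C$ that meets $A$. Put $\delta=\min\{\theta,\min_ir_i\}/(100m)$. Except with exponentially small probability, $|h_C-nH_C|\le n\delta$ for all $C$. Assume this holds and that $n$ is large.

First, each user $i$ publishes $\lceil n(r_i-10\delta)\rceil$ bits of $\phi_{\{i\}}(z_i)$. Each active user decodes the data of its part $D$ among the values with $h_D\le n(H_D+\delta)$. At most $2^{n(H_D-H_{C'}+2\delta)}$ false values agree with $z_D$ exactly on a given set $C'$ containing that user. By (5.6), each must match at least $n(H_D-H_{C'}+\theta-10m\delta)$ independent bits. So the error probability is exponentially small.

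Next, treat the parts as clusters, each represented by an active user, and count the bits already sent in $b(D)$. Run the protocol of Section V-B with $\gamma=\lceil3\log n\rceil$ and $L=\lceil n(H_V+\delta)\rceil$. Use only the integer levels within $4n\delta$ of $nC_A$, and test only $V$. Candidates must also agree with the decoder's whole part and reproduce the initial bits.

Since $|\imath_{\mathcal P}-nC_A|\le3n\delta$, the set $V$ first becomes ripe within this range, at a level $\ell^*>\imath_{\mathcal P}-2$ and with surplus less than $k$. The initial bits are below the first target. So at every level,
$$
b(D)=g_D-\ell+\gamma\le n(r(D)+6\delta).
$$

Consider false candidates that agree with $z$ exactly on a set $C'$ containing a part. Let $\bar b$ count the hash bits computed from data inside $C'$. All other hash bits have different arguments under such a candidate and under $z$. Counting as in Lemma 5.2, the expected number of these candidates is at most
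$$2^{\ell-h_{C'}+\bar b-k\gamma}.$$
If $C'$ is a part, this is at most $2^{1-\gamma}$. Otherwise $\bar b\le n(r(C')+6m\delta)$, and (5.6) bounds the exponent by $n(11m\delta-\theta)<0$. The total error probability is therefore $O(1/n)$.

The number of hash bits is at most $h_V-\imath_{\mathcal P}+O(\log n)$, and there are polynomially many records. The proof of Lemma 5.3 applies with $\imath_{\mathcal P}$ in place of $\imath$. Lemma 3.1 then gives part 2. Part 3 is proved in Appendix B. ∎

### F. Proof of Theorem 4.4

Let $\Gamma=\mathrm{SL}_2(\mathbb F_p)$ for a large prime $p$. Put $N=|\Gamma|<p^3$ and $d=(p-1)/2$. Every nontrivial irreducible complex representation of $\Gamma$ has dimension at least $d$. The mixing inequality of [19], [20] then gives, for $f,g:\Gamma\to[0,1]$,
$$
\mathbb E_u\bigl|\mathbb E_v f(uv)g(v)-\mathbb Ef\,\mathbb Eg\bigr|^2\le1/d.
\tag{5.7}
$$

The active users are $s$ and $t$, and the helpers are indexed by $\mathbb Z/3$. Under $P_\theta$, for $\theta\in\mathbb Z/3$, the helpers observe independent uniform elements of $\Gamma$, and
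$$
Z_s=Z_\theta Z_{\theta+1},\qquad Z_t=Z_\theta Z_{\theta+2}.
$$
The source is $P=\frac13\sum_\theta P_\theta$. Let $Q$ be the uniform distribution on $\Gamma^5$. Applying (5.7) twice shows that, for any five functions $f_i:\Gamma\to[0,1]$,
$$
\Bigl|\mathbb E_{P_\theta}\prod_if_i(Z_i)-\mathbb E_Q\prod_if_i(Z_i)\Bigr|\le2d^{-1/2}.
\tag{5.8}
$$

*Part 1.* For $P_\theta$, we have $h_V=3\log N$. The vector with $r_{\theta+1}=r_{\theta+2}=\log N$ and all other entries zero is feasible in (3.2). So $\imath_A\ge\log N$ for that source. Given $\theta$, the densities of $P$ and $P_\theta$ differ by at most $\gamma+\log3$, except with probability $2^{5-\gamma}$. The Lipschitz property of $\imath_A$ proves part 1.

*Part 2.* Take an $\epsilon$-secret key with $\epsilon\le0.01$ and $M\ge\sqrt N$. Append two messages $B_s$ and $B_t$, which say whether $K_s$ and $K_t$ exceed $M/2$. For small enough $c$, the extended protocol has $J\le d^{1/24}$ messages.

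Run the protocol under $Q$. After a transcript prefix $f$, let $\Lambda_i^f$ be the posterior density of $Z_i$ relative to the uniform distribution. Each message depends only on the sender's data and earlier messages. So under any source $P'$, the pair $(z,f)$ has probability
$$
P'(z)\,Q(f)\prod_i\Lambda_i^f(z_i).
\tag{5.9}
$$

Put $T=d^{1/12}$, and call user $i$ *exposed* once $\Lambda_i^f(Z_i)>T$. Before the first exposure, the five factors in (5.9) are at most $T$. Given a prefix, the probability that the next message exposes its sender is a function of that sender's observation alone. By (5.8) and (5.9), the probability that a given user is exposed first differs between $P_\theta$ and $Q$ by at most
$$2JT^5d^{-1/2}=o(1).$$
The same bound applies to the event that nobody is exposed and the transcript lies in a given set.

Under $Q$, the bits $B_s$ and $B_t$ are independent given the original transcript $F$. So there is a function $b$ such that the event $B_s=B_t=b(F)$ has $Q$-probability at most $1/4$. Under $P$, this event has probability at least $1/2-\epsilon-o(1)$. It follows that some user is exposed with $Q$-probability at least $1/5$. Hence some user $i$ is exposed first with probability at least $1/30$ under every $P_\theta$. Choose $\theta$ so that $i\in\{s,t,\theta\}$.

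Each $\Lambda_i^f$ has mean one. An exposed $Z_i$ therefore lies in a set of size at most $JN/T\le Nd^{-1/24}$ that is determined by the extended transcript. Writing $H_\theta$ for entropy under $P_\theta$, we get
$$
H_\theta(Z_i\mid F)\le\log N-\tfrac1{720}\log d+3.
\tag{5.10}
$$

Under $P_\theta$, the outputs $K_s$ and $K_t$ are independent given $(Z_i,F)$. For $i\in\{s,t\}$, this holds because $U_i$ is independent of the other users' variables given $(Z_i,F)$. For $i=\theta$, the data of the groups $\{s,\theta+1\}$ and $\{t,\theta+2\}$ and the variable $U_\theta$ are independent given $Z_\theta$, and conditioning on the transcript preserves this. Since $P_\theta[K_s\ne K_t]\le3\epsilon$, Fano's inequality gives
$$
H_\theta(K_s\mid F)\le H_\theta(Z_i\mid F)+3\epsilon\log M+1.
\tag{5.11}
$$

Under $P$, secrecy gives $H(K_s\mid F)\ge(1-\epsilon)\log M-1$. Conditioning on the mixture component loses at most $\log3$, and each component has entropy at most $\log M$. Hence
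$$H_\theta(K_s\mid F)\ge(1-3\epsilon)\log M-O(1).$$
Combining this with (5.10), (5.11) and $\log d\ge\frac13\log N-2$ yields
$$
(1-6\epsilon)\log M\le\Bigl(1-\tfrac1{2160}\Bigr)\log N+O(1).
$$
Part 2 follows for a sufficiently small absolute constant $c$. ∎

## VI. Conclusion

When all users seek the key, the pointwise MMI determines both the key length and the discussion needed for omniscience, for every finite source and up to a small additive term. The general capacity formula and the second-order asymptotics follow from this one result. With helpers, the pointwise Csiszár–Narayan program remains a converse. It can fail to be achievable because the users must reveal useful data before they can learn who ought to speak.

Three questions are not settled here. We have not treated the trade-off between key length and an arbitrary discussion budget, which is the subject of [7]. The second-order term with helpers remains open for sources that are not regular. Finally, our protocol uses a number of rounds that grows with the block length, and the best second-order term for a fixed number of rounds is not determined.

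## Appendix A. Proof of Lemma 3.1

Let $J^*=\{j:\mu_j=\mu\}$. By Hoeffding's inequality, the minimum over $J$ equals the minimum over $J^*$ except with exponentially small probability.

We use the Berry–Esseen theorem for convex sets [21]: for i.i.d. centered vectors with finite third moments, the normalized sum and its Gaussian limit give each convex set probabilities that differ by $O(n^{-1/2})$, uniformly over the sets. If the covariance is singular, apply it in the span of the summands. The sets $\{y:y_j\ge x\text{ for all }j\in J^*\}$ are convex. So the quantile in the lemma equals
$$
n\mu+\sqrt n\,q(\epsilon'),\qquad q(\epsilon):=q_\epsilon\Bigl(\min_{j\in J^*}G_j\Bigr),
$$
with $q(\epsilon')$ lying between $q(\epsilon-an^{-1/2})$ and $q(\epsilon+an^{-1/2})$ for a constant $a$.

It remains to show that $q$ is locally Lipschitz. Gaussian measures are log-concave [22], so $T(x)=\Pr[\min_{j\in J^*}G_j\ge x]$ is log-concave. Consequently,
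$$u\mapsto\max\{x:T(x)\ge e^{-u}\}=q(1-e^{-u})$$
is a finite concave function on $(0,\infty)$. Such a function is locally Lipschitz. ∎

## Appendix B. Proof of Theorem 4.3, Part 3

Let $A=\{s,t\}$. Almost every $P_1$ has full support and satisfies the following two conditions.

- $H_C+H_{C'}>H_{C\cap C'}+H_{C\cup C'}$ whenever $C$ and $C'$ intersect and are not nested.
- Distinct cuts separating $s$ from $t$ have distinct mutual informations.

Indeed, each condition fails only on the zero sets of finitely many real-analytic functions that do not vanish identically on the open simplex. Assume both.

Write the program as the maximization of $\ell$ subject to $r(V)=H_V-\ell$ and $r(C)\le H_C-\ell$ for all proper sets $C$ that meet $A$. Every feasible $r$ has $r_i\ge H_V-H_{V\setminus\{i\}}>0$.

By strict complementary slackness [23], there are an optimal $r$ and dual weights $y_C$ that are positive exactly on the tight proper sets. The dual constraints say that
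$$
\sum_{C\ni i}y_C=\mu\quad\text{for every user } i,\qquad \sum_Cy_C=\mu+1,
$$
for some $\mu$. In particular, $\mu>0$.

If tight sets $C$ and $C'$ share an active user, the constraints for their union and intersection give $H_C+H_{C'}\le H_{C\cap C'}+H_{C\cup C'}$. So they are nested. The tight proper sets containing $s$ therefore form a chain, as do those containing $t$.

No tight proper set contains both active users. A maximal such set would contain all the others, and a user outside it would receive total weight zero. So the two chains have no set in common, and each has total weight $\mu$.

Let $C$ be the smallest set in the chain of $s$. A user in $C$ already receives weight $\mu$ from that chain, and so belongs to no set in the chain of $t$. A user outside $C$ receives less, and so belongs to the largest set in the chain of $t$. That set is therefore $V\setminus C$. Both sets are tight, so
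$$H_C+H_{V\setminus C}-H_V=C_A.$$
By (3.3), this is a minimum cut. By symmetry, the largest set in the chain of $s$ and the smallest set in the chain of $t$ also form a minimum cut. The minimum cut is unique, so each chain consists of one set. Hence $(P_1,A)$ is regular. ∎
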